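\documentclass[12pt,a4paper]{article}
\usepackage[margin={2cm,3cm}]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}

\begin{document}
\title{A $C$-function on the three-dimensional sphere\\ for free, large-$N$ and holographic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We build a candidate $C$-function on the three-sphere from the effective action and its second variation under Weyl rescalings. A single scheme-independent formula applies to all theories. For free massive scalar and Dirac fields we obtain it in closed form and prove that it is positive, strictly decreasing and stationary at the ultraviolet fixed point. We also prove monotonicity for the massive $O(N)$ and Gross--Neveu models at leading order in $N$, and along every stable branch of holographic flows driven by one scalar with a monotonic profile, for an arbitrary potential. Some input beyond the round sphere is needed: we show that no function of finitely many radial derivatives of the effective action, linear or not, is a $C$-function for all free theories.
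\end{abstract}

\section{Introduction}

The renormalization group (RG) discards degrees of freedom on the way from the ultraviolet (UV) to the infrared (IR), and a $C$-function is meant to count those that remain. The model for such a function is Zamolodchikov's, in two dimensions \cite{zam}. In three dimensions, fixed points are ordered by the finite part $F$ of the effective action on $S^3$ \cite{jkps,kps}. The proof \cite{ch} relies on a different quantity, the renormalized entanglement entropy of a disk \cite{lm}. For the massive scalar this entropy is known along the flow only numerically, and it was found not to be stationary in the UV \cite{knps}.

It is therefore natural to look for a $C$-function on the sphere itself, with the radius $a$ as the RG scale. We write $D=a\,\partial_a$, at fixed dimensionful couplings. Following Beneventano, Cavero-Pel\'aez, D'Ascanio and Santangelo \cite{bcds}, we distinguish three requirements:
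\begin{enumerate}
\item $C\geq0$, it reduces to $F$ at the fixed points, and $C_{IR}<C_{UV}$.\label{r1}
\item $DC<0$ away from the fixed points.\label{r2}
\item $DC=-G_{ij}\beta^i\beta^j$, with $G_{ij}$ positive definite and regular at the UV fixed point. In particular, $C$ is stationary there.\label{r3}
\end{enumerate}

The modified $F$-function of \cite{bcds} meets the first two requirements for free massive fields, but not the third. Its definition uses the order of the kinetic operator and a choice of coupling, and its extension to interacting theories was left open. Ghosh, Kiritsis, Nitti and Witkowski \cite{gknw} studied $(1-D)(1-D/3)F$ and related functions. They checked monotonicity numerically in holographic examples, leaving a proof open, and found that for the free scalar $F$ has to be replaced by a Legendre transform. Both constructions fail in flavored ABJM theory \cite{jkkn}. The failure of $(1-D)(1-D/3)F$ for the scalar \cite{bcs,gknw} was established analytically in \cite{ss}. Scardino \cite{scardino} then showed that no polynomial in $D$ gives a monotonic function for the free scalar, nor for the large-$N$ Gross--Neveu model or the massive $O(N)$ model at finite coupling.

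In this paper we give one formula which works for these three theories, for the Dirac field and for a large class of holographic flows. It supplements $F$ with one number extracted from the two-point function of the trace of the stress tensor. The spectral representation of this correlator on spheres was studied in \cite{os,bcs}. The closest antecedent is the work of Loparco \cite{loparco} in two dimensions, where functions of the radius are built from stress-tensor correlators and found to be monotonic for free fields.

The plan is the following. In section \ref{s2} we rule out all theory-independent functions of $F$ and finitely many of its derivatives. In section \ref{s3} we define the new candidate and study it near both ends of a general flow. In section \ref{s4} we prove that it meets the three requirements for free fields. Section \ref{s5} deals with interacting theories, and section \ref{s6} states what remains open. The one-loop integrals and an inequality for Hilbert transforms are derived in the appendices.

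\section{Functions of the effective action on $S^3$}\label{s2}

We denote by $F(a)=-\log|Z|$ the effective action along the flow. The volume and Einstein--Hilbert counterterms shift it by multiples of $a^3$ and $a$. Consider a prescription
\begin{equation}
C(a)=\Psi(a;F,DF,\dots,D^kF)\,,\label{psi}
\end{equation}
where $\Psi$ is the same for all theories and is invariant under these shifts. We assume neither linearity nor continuity, and may take $k\geq2$. We will show that \emph{there is a flow of finitely many free scalars along which \eqref{psi} either fails to be nonincreasing or fails to tend to $F_{IR}$.}

Deform a conformally coupled scalar by $\frac12m^2\phi^2+h\phi$, and put $b=3/(4m^2)$. The linear term couples only to the constant mode, and adds to $F$
\begin{equation}
-\frac{\pi^2h^2}{m^2}\,\frac{a^5}{a^2+b}=-\frac{\pi^2h^2}{m^2}\left[a^3-ba+b^2e_b(a)\right],\qquad e_b(a)=\frac{a}{a^2+b}\,.
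\end{equation}
Up to counterterms, we can thus subtract from $F$ any nonnegative multiple of $e_b$.

Let $E$ be the space of Taylor polynomials of order $k$ at $a=1$, modulo those of $a$ and $a^3$. As coordinates on $E$ we take the derivatives of $F/a$ with respect to $a^2$, of orders $r=2,\dots,k$. Those of $e_b$ are $(-1)^rr!\,(1+b)^{-r-1}$, so no nonzero linear functional on $E$ vanishes on all the $e_b$. Moreover,
\begin{equation}
\int_0^\infty\frac{db}{\pi\sqrt b}\,e_b(a)=1\,.
\end{equation}
Hence a nonzero functional which is nonnegative on all the $e_b$ is strictly positive on the constant $1$. By the supporting hyperplane theorem, $1$ is interior to the convex cone generated by the $e_b$. Surrounding it by a small simplex inside this cone, we see that it is interior to the cone generated by finitely many of them, $e_{b_1},\dots,e_{b_J}$.

Take $J$ scalars with the corresponding masses, and call $F_0$ their effective action at $h_i=0$. Add $N$ massless scalars, each contributing the constant $F_s=\frac18\log2-\frac{3\zeta(3)}{16\pi^2}>0$. For all large $N$, the element $NF_s+F_0$ of $E$ belongs to the finitely generated cone. We can then choose the $h_i$ so that the total effective action vanishes in $E$. For this theory $C(1)=\Psi(1;0,\dots,0)$, which does not depend on $N$. But a nonincreasing function with the right IR limit obeys $C(1)\geq NF_s$, which is impossible for large $N$.

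\section{The improved $F$-function}\label{s3}

\subsection{Definition}

Place the theory on the metric $a^2e^{2\sigma}\hat g$, where $\hat g$ is the unit round metric. Expand $\sigma=\sum_{n\geq1}\sigma_n$, with $-\hat\nabla^2\sigma_n=(n^2-1)\sigma_n$, and denote averages over the unit sphere by a bar. By rotational invariance,
\begin{equation}
F[\sigma]=F+DF\,\overline{\sigma}+\frac12\sum_{n\geq1}K(n)\,\overline{\sigma_n^2}+O(\sigma^3)\,.
\end{equation}
Two values of the kernel are fixed by $F(a)$:
\begin{equation}
K(1)=D^2F\,,\qquad K(2)=3DF\,.\label{ward}
\end{equation}
The first follows by taking $\sigma$ constant. For the second, take $e^{-\sigma}=\cosh t+\sinh t\cos\theta$. This is induced by a diffeomorphism, so it leaves $F$ unchanged, and to order $t^2$ it has $\overline\sigma=-3t^2/8$ and $\overline{\sigma_2^2}=t^2/4$.

Up to contact terms, $-K$ is the connected two-point function of the trace of the stress tensor. This has a K\"all\'en--Lehmann representation \cite{os,bcs,loparco} as a superposition of propagators $(n^2-1+M^2)^{-1}$, with a positive measure $d\rho$ on $M^2>0$. By power counting the contact terms are linear in $n^2$, and so they are fixed by \eqref{ward}:
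\begin{equation}
K(n)=3DF+(n^2-4)\left[DF-\frac13D^2F-\int\frac{(n^2-1)\,d\rho(M^2)}{M^2(M^2+3)(M^2+n^2-1)}\right].\label{kl}
\end{equation}
Thus $K$ extends analytically to $\mathrm{Re}\,n>1$, with polynomial growth. The extension is unique by Carlson's theorem. In sections \ref{s4} and \ref{s5} we construct it directly.

We define the improved $F$-function by
\begin{equation}
\boxed{\;\C=F-\frac13\,DF-\frac14\,K'(2)\;}\label{def}
\end{equation}
The volume term is proportional to $a^3\overline{e^{3\sigma}}$ and has $K=9F$. The Einstein--Hilbert term is proportional to $a\,\overline{e^\sigma(1+\frac13(\hat\nabla\sigma)^2)}$ and has $K=\frac13(2n^2+1)F$. Both give $\C=0$, so $\C$ is scheme independent. At a fixed point Weyl invariance gives $\C=F$. From \eqref{kl} we obtain the equivalent form
\begin{equation}
\C=(1-D)\Big(1-\frac D3\Big)F+3\int\frac{d\rho(M^2)}{M^2(M^2+3)^2}\,,
\end{equation}
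which shows that $\C$ exceeds the function of \cite{gknw,ss} by a nonnegative spectral integral. One may think of $K'(2)$ as an induced inverse Newton constant \cite{adler}, measured at the harmonic where the Weyl mode is pure gauge.

\subsection{Saddle points}\label{saddle}

The choice $n=2$ has a useful consequence. Suppose that $F[\sigma]$ is the stationary value of a covariant functional $\Gamma[\sigma,X]$ with respect to a scalar field $X$, and that the saddle at $\sigma=0$ is a constant $X_*$. By stationarity, $F$ and $DF$ can be computed with $X$ frozen at $X_*$, while
\begin{equation}
K(n)=K_{\rm frozen}(n)-\frac{\Gamma_{\sigma X}(n)^2}{\Gamma_{XX}(n)}\,.
\end{equation}
A diffeomorphism maps saddles to saddles and does not change a constant $X_*$. Therefore $\Gamma_{\sigma X}(2)=0$. If $\Gamma_{XX}(2)\neq0$, the last term has a double zero at $n=2$, and \emph{$\C$ can be computed with $X$ frozen}.

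For example, the $h$-dependent part of $F$ in section \ref{s2} is the stationary value of the classical action. At frozen constant $\phi$, that action is a sum of volume and Einstein--Hilbert terms. So $\C$ does not depend on $h$, and it escapes the obstruction found there.

\subsection{Behavior near the UV fixed point}

Perturb a conformal theory by a unit-normalized scalar primary of dimension $\Delta<3$. In the metric $\hat g$ its coupling is $g\,e^{(3-\Delta)\sigma}$, with $g\propto a^{3-\Delta}$. Its two-point function has the eigenvalues \cite{gk}
\begin{equation}
k_n=\pi^{3/2}2^{3-2\Delta}\,\frac{\Gamma(\frac32-\Delta)}{\Gamma(\Delta)}\,\frac{\Gamma(n-1+\Delta)}{\Gamma(n+2-\Delta)}\,.
\end{equation}
At order $g^2$ we have $\delta F=-\pi^2g^2k_1$ and $K(n)=-2\pi^2g^2(3-\Delta)^2(k_1+k_n)$. With $\nu=\Delta-\frac32$, equation \eqref{def} gives
\begin{align}
\delta\C&=\delta F\left\{\frac{2\nu}3-\frac12\Big(\frac94-\nu^2\Big)\Big[\psi\big(\tfrac52+\nu\big)-\psi\big(\tfrac52-\nu\big)\Big]\right\}\nonumber\\
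&=\nu\,\delta F\sum_b\left[\frac{5/4}{b^2-1}-\frac{9/4-\nu^2}{b^2-\nu^2}\right].
\end{align}
Here $\psi$ is the digamma function, $b=\frac52,\frac72,\dots$, and we used $\sum_b(b^2-1)^{-1}=\frac8{15}$. Combining the fractions,
\begin{equation}
\delta\C=-\pi^{7/2}2^{3-2\Delta}g^2\Big(\Delta-\frac12\Big)\frac{\Gamma(\frac72-\Delta)}{\Gamma(3-\Delta)}\sum_b\frac{b^2-9/4}{(b^2-1)(b^2-\nu^2)}\,.\label{cpt}
\end{equation}
The poles of $k_n$ at $\Delta=\frac32,\frac52$ are counterterms and have dropped out. Thus $\C$ is stationary, and it decreases at order $g^2$ for all $\frac12<\Delta<3$. The coefficient changes sign precisely at the unitarity bound.

\subsection{Behavior near a gapped phase}

Suppose now that the theory is gapped, so that at large $a$ the effective action has a derivative expansion. After the constant $F_{IR}$ and the two counterterms comes $\int\sqrt g\,(A_0R^2+A_2R_{\mu\nu}R^{\mu\nu})$. At a given radius, this differs by counterterms from the integral of
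\[
\Big(A_0+\frac{A_2}3\Big)(R-R_0)^2+A_2\Big(R_{\mu\nu}-\frac R3g_{\mu\nu}\Big)^2,
\]
where the constant $R_0$ is the curvature of that sphere. Neither term contributes to $F$ or $DF$ there. The first gives $K\propto(n^2-4)^2$, which drops out of \eqref{def}. The linearized traceless Ricci tensor is minus the traceless Hessian of $\sigma$, so the second gives $K=\frac{8\pi^2A_2}{3a}(n^2-1)(n^2-4)$.

It is shown in \cite{scardino}, equations (12)--(16), that $A_2=-M_2/2$. Here $M_2=\int ds\,\rho_2(s)/s\geq0$, and $\rho_2$ is the spin-two spectral density of the flat-space stress tensor. Hence
\begin{equation}
\C=F_{IR}+\frac{4\pi^2M_2}{a}+O(a^{-3})\,.\label{ir}
\end{equation}
For $(1-D)(1-D/3)F$, the coefficient $M_2$ is replaced by $M_2-3M_0$, with $M_0$ the spin-zero moment. The obstruction of \cite{scardino} comes from this negative term, which is absent from \eqref{ir}.

\section{Free fields}\label{s4}

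In this section we show that \emph{$\C$ satisfies requirements \ref{r1}, \ref{r2} and \ref{r3} for both free massive fields}. By additivity, the same then holds for any collection of them.

In both cases the answer involves a Hilbert transform, $\Hi\varrho(x)=\mathrm{P}\!\int dt\,\varrho(t)/(x-t)$, of a positive even function for which $\log\varrho$ is decreasing and convex in $t^2$. For such functions and $x>0$, we prove in appendix \ref{apB} that
\begin{equation}
\Hi\varrho>0\,,\qquad(\Hi\varrho)'\leq2\sqrt\pi\,\kappa\,\varrho\,(1-L)\,,\qquad\text{where}\quad L=\kappa^2x^2=-\frac{x\varrho'(x)}{2\varrho(x)}\,.\label{lemma}
\end{equation}

\subsection{Conformally coupled massive scalar field}

Let $y=(ma)^2$, $\delta^2=y-\frac14$ and $u=\pi\delta\coth\pi\delta$. The effective action satisfies $dF/dy=-u/4$ \cite{kps,bcds}. A Weyl rescaling replaces $y$ by $ye^{2\sigma}$, and expanding the determinant gives
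\begin{equation}
K(n)=-yu-2y^2B_S(n)\,.
\end{equation}
Here $B_S(n)/2\pi^2$ is the eigenvalue of the kernel given by the squared propagator. In appendix \ref{apA} we find $B_S(2)=u/4y$, as \eqref{ward} requires, and $B_S'(2)=\frac u8(T_S-1/y)$. Therefore
\begin{equation}
\C_S(y)=F+\frac{yu}{48}\,(5+3yT_S)\,,\qquad T_S=\sum_{j\geq1}\frac{2j+1}{[y+j(j+1)]^2}\,.\label{cs}
\end{equation}

We first take $0<y\leq\frac12$. With $\eta=d\log u/d\log y$,
\begin{equation}
\frac{48}{u}\,\frac{d\C_S}{dy}=-7+\eta\,(5+3yT_S)+6yT_S+3y^2\frac{dT_S}{dy}\,.\label{dcs}
\end{equation}
The product formulas for $\cosh$ and $\sinh$ show that $u$ is positive and increasing for $y>0$, and that
\[
\frac{1-\eta}{y}=\sum_{j\geq1}\frac{j+\frac14}{(y+j^2-\frac14)(y+j(j+1))}\,.
\]
This decreases with $y$, and equals $2\pi/\sinh\pi>0.54$ at $y=\frac12$. So $\eta\leq1-0.54\,y$. Next,
\[
[y+j(j+1)]^2-\big(y+j^2-\tfrac14\big)\big(y+(j+1)^2-\tfrac14\big)=\tfrac12\,[j(j+1)-y]+\tfrac3{16}>0\,,
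\]
so that $T_S$ is bounded by a telescoping series, $T_S\leq1/(y+\frac34)$. Dropping the last term of \eqref{dcs}, which is negative, we get
\begin{equation}
\frac{48}{u}\,\frac{d\C_S}{dy}\leq-\frac{4.32\,y^2-4.975\,y+1.5}{y+\frac34}<0\,,
\end{equation}
because the quadratic has a negative discriminant.

We now take $y\geq\frac12$, that is, $\delta\geq\frac12$. By \eqref{hs}, equation \eqref{cs} can be written as
\begin{equation}
\C_S=F+\frac\pi6\delta^3\coth\pi\delta+\frac{\pi}{16}\coth(\pi\delta)\,\Hi\varrho_S(\delta)\,,\qquad\varrho_S(t)=\frac{\pi\,(t^2+\frac14)^2}{2\cosh^2\pi t}\,.\label{cs2}
\end{equation}
The first two terms are the modified $F$-function of \cite{bcds}. Since $\varrho_S=\frac\pi{32}\prod_{j\geq1}[1+t^2/(j+\frac12)^2]^{-2}$, the inequalities \eqref{lemma} apply, with
\[
L=\pi\delta\tanh\pi\delta-\frac{2\delta^2}{y}=\sum_{j\geq1}\frac{2\delta^2}{(j+\frac12)^2+\delta^2}\,.
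\]
They give
\begin{align}
\frac{16\sinh^2\pi\delta}{\pi^2\delta^3}\,\frac{d\C_S}{d\delta}&=-\frac83-\frac{\Hi\varrho_S}{\delta^3}+\frac{\sinh2\pi\delta}{2\pi\delta^3}\,(\Hi\varrho_S)'\nonumber\\
&<-\frac83+\sqrt\pi\,\kappa\,(1-L)\,\frac{y^2}{\delta^3}\tanh\pi\delta\,.\label{bs}
\end{align}
Here $L$ increases with $\delta$, and $\kappa$ decreases. At $\delta^2=\frac34$ one has $L>1$, so \eqref{bs} is negative from there on. For $\frac14\leq\delta^2\leq\frac34$, the ratio $y^2/\delta^3$ decreases from the value $2$. Also, $L(\frac12)=\frac\pi2\tanh\frac\pi2-1$ lies between $0.44$ and $0.441$, so that $1-L<0.56$ and $\kappa<1.33$. The last term in \eqref{bs} is then less than $2\sqrt\pi\times1.33\times0.56<2.65<\frac83$. This proves that $d\C_S/dy<0$ for all $y>0$.

As $y\to0$ we have $u\simeq\pi^2y/2$, and \eqref{dcs} tends to $-2$. As $y\to\infty$, the modified $F$-function vanishes exponentially \cite{bcds}, while $\delta\,\Hi\varrho_S\to\int\varrho_S=\frac2{15}$. Thus
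\begin{equation}
\C_S\simeq F_{UV}-\frac{\pi^2}{96}(ma)^4\quad(ma\to0)\,,\qquad\C_S\simeq\frac{\pi}{120\,ma}\quad(ma\to\infty)\,.\label{lims}
\end{equation}
Since $\C_S$ decreases to zero, it is positive. Finally, with $\beta=Dy=2y$, the metric $G=-\frac1{2y}\,d\C_S/dy$ is positive and regular for $y\geq0$, with $G(0)=\pi^2/96$. All three requirements hold.

\subsection{Massive Dirac field}

Let $x=ma$. For a two-component field, $dF/dx=\pi(\frac14+x^2)\tanh\pi x$ \cite{kps}. The convention of \cite{bcds} differs from this one by the counterterms $-\pi(x/4+x^3/3)$, which make $F$ vanish in the IR and do not affect $\C$. A Weyl rescaling replaces $x$ by $xe^\sigma$, so that
\begin{equation}
K(n)=x\frac{dF}{dx}+x^2B_D(n)\,,\label{kd}
\end{equation}
where $B_D$ is the fermion loop of appendix \ref{apA}. From \eqref{bdp} and \eqref{hd} we obtain
\begin{equation}
\C_D(x)=F-\pi\tanh(\pi x)\left[\frac x4+\frac{x^3}3-\frac1{16}\Hi\varrho_D(x)\right],\qquad\varrho_D(t)=\frac{\pi t^2(1+t^2)}{\sinh^2\pi t}\,.
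\end{equation}
Its derivative is given by
\begin{equation}
\frac{16\cosh^2\pi x}{\pi^2x}\,\frac{d\C_D}{dx}=-4-\frac{16}3x^2+\frac{\Hi\varrho_D}{x}+\frac{\sinh2\pi x}{2\pi x}\,(\Hi\varrho_D)'\,.\label{dcd}
\end{equation}

Since $\varrho_D=\frac1\pi(1+t^2)^{-1}\prod_{j\geq2}(1+t^2/j^2)^{-2}$, we can again use \eqref{lemma}, now with
\[
L=\pi x\coth\pi x-1-\frac{x^2}{1+x^2}=\frac{x^2}{1+x^2}+\sum_{j\geq2}\frac{2x^2}{j^2+x^2}\,.
\]
We have $\varrho_D\leq1/\pi$ and $\kappa^2\leq\pi^2/3-1$, which gives $2\kappa/\sqrt\pi<\frac74$. Hence $(\Hi\varrho_D)'<\frac74$ and, integrating from the origin, $\Hi\varrho_D/x<\frac74$. The last term in \eqref{dcd} is at most
\[
\frac{2\kappa}{\sqrt\pi}\,(1+x^2)(1-L)\,\pi x\coth\pi x\,.
\]
This is nonpositive for $L\geq1$. For $L<1$ it is less than $2(1+x^2)$, because $\pi x\coth\pi x\leq1+2L$ and $(1-L)(1+2L)\leq\frac98$. The right-hand side of \eqref{dcd} is therefore less than $-\frac14-\frac{10}3x^2$, and $\C_D$ is strictly decreasing.

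At the origin $\Hi\varrho_D\simeq5x/3$, and at infinity $x\,\Hi\varrho_D\to\int\varrho_D=\frac25$. Thus
\begin{equation}
\C_D\simeq F_{UV}-\frac{\pi^2}{48}(ma)^2\quad(ma\to0)\,,\qquad\C_D\simeq\frac{\pi}{40\,ma}\quad(ma\to\infty)\,.\label{limd}
\end{equation}
So $\C_D$ is positive, and $G=-\frac1x\,d\C_D/dx$ is positive and regular, with $G(0)=\pi^2/24$.

As a check, the UV limits in \eqref{lims} and \eqref{limd} agree with \eqref{cpt} at $\Delta=1$ and $\Delta=2$. The IR limits agree with \eqref{ir} and the values $M_2=1/(480\pi m)$ and $M_2=1/(160\pi m)$, computed in flat space in \cite{scardino}.

\section{Interacting theories}\label{s5}

\subsection{Large-$N$ vector models}

Consider $N$ conformally coupled scalars with potential $\frac12m^2\phi^2+\frac\lambda{4N}(\phi^2)^2$, where $m^2,\lambda>0$. At leading order, $F/N$ is the stationary value of the effective action of one scalar of squared mass $X$, minus $\int\sqrt g\,(X-m^2)^2/4\lambda$. At frozen $X$ the latter is a volume term. Moreover, $\Gamma_{XX}(2)\propto\frac12B_S(2)+\pi^2/(\lambda a)$ does not vanish. Section \ref{saddle} then gives
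\begin{equation}
\C=N\,\C_S(y)\,,\qquad\frac{y}{a^2}+\frac{\lambda\,u(y)}{4\pi^2a}=m^2\,,
\end{equation}
where the second relation is the gap equation for $y=a^2X_*$. Its left-hand side increases with $y$ and decreases with $a$, so $y$ grows from $0$ to $\infty$ with the radius. Hence \emph{$\C$ decreases strictly from $NF_s$ to zero for every $\lambda$}. The same argument covers the massive deformation of the critical model, which is the limit $\lambda\to\infty$ at fixed $m^2/\lambda$.

For the Gross--Neveu model with flat-space gap $m$, the functional is the effective action of a Dirac field of mass $X$, minus $\frac m{4\pi}\int\sqrt g\,X^2$. The saddle $x=aX_*$ is zero for $ma\leq\pi/4$, where $\C=N\C_D(0)$. For larger radii it solves
\begin{equation}
ma=\Big(\frac14+x^2\Big)\frac{\tanh\pi x}{x}=\frac\pi4\prod_{j\geq1}\frac{1+x^2/j^2}{1+x^2/(j+\frac12)^2}\,.
\end{equation}
Each factor increases with $x$, so $x$ grows with $a$. By \eqref{ward} and \eqref{kd}, $B_D(2)=\frac2x\,dF/dx$, and so $\Gamma_{XX}(2)\propto B_D(2)-\pi ma=\pi ma\neq0$. Therefore $\C=N\C_D(x)$ at leading order. It is \emph{nonincreasing along the whole flow}, and decreases strictly to zero for $ma>\pi/4$.

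\subsection{Holographic flows}

We now consider theories with the classical gravity dual
\begin{equation}
I=-\frac1{16\pi G_N}\int\!\sqrt g\,\big[R-2(\partial\phi)^2-V(\phi)\big]-\frac1{8\pi G_N}\oint\!\sqrt h\,\mathcal K\,.
\end{equation}
The potential is smooth, with a maximum $V(0)=-6/\ell^2$ dual to an operator of dimension $\frac32<\Delta<3$. It is otherwise arbitrary. We put $c=\pi/2G_N$, so that $F_{UV}=c\ell^2$. The regular $SO(4)$-invariant solutions have the form
\begin{equation}
ds^2=\frac{dz^2+d\Omega_3^2}{f(z)^2}\,,\qquad f''=(1+U)f\,,\qquad\frac V{f^4}=\frac4{f^2}+2\Big(\frac{f'}{f^3}\Big)',\qquad U=\phi'^2\,.\label{bg}
\end{equation}
At the boundary, $z\to0$, one has $f\simeq z/\ell$ and $U\propto z^{4-2\Delta}$. At the center, $z\to\infty$, one has $f\propto e^z$ and $U\propto e^{-4z}$. These solutions are labeled by the central value $\phi_0$ of the scalar.

We make two assumptions. The profile is monotonic, $U>0$. The solution is stable, in the sense that it has no normalizable scalar mode with $M^2\leq0$. We will show that \emph{under these assumptions $0<\C<F_{UV}$ and $D\C<0$}.

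We begin by computing $K(n)$. Scalar perturbations in the $n$-th harmonic can be written as
\[
ds^2=f^{-2}\big[(1+2\Phi)\,dz^2+(1-2\Phi)\,d\Omega_3^2\big]\,,\qquad\Phi=-fv\,,\qquad\delta\phi=f\phi'w\,.
\]
The linearized Einstein equations are the Euclidean version of those for a closed universe \cite{mfb},
\begin{equation}
v'=-Uw\,,\qquad w'=\Big(\frac{4-n^2}{U}-1\Big)v\,.\label{sys}
\end{equation}
We call $(v_n,w_n)$ the solution regular at the center, normalized by $w_n\simeq e^{(2-n)z}$; then $v_n\simeq Uw_n/(n+2)$. For $\frac32<\Delta<3$, the function $(1+1/U)(1+\int_z^1U)$ is integrable at $z=0$. Iterating the integral form of \eqref{sys} therefore shows that $w_n(z)$ is jointly continuous in $n$ and $z$ down to $z=0$, and that $v_n=O(1+\int_z^1U)$. In particular $fv_n\to0$. The source of the perturbation is $w_n(0)$, and $M^2=1-n^2$. Stability thus means that $w_n(0)\neq0$ for real $n\geq1$.

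We cut the geometry off on a surface of constant $\phi$. On such a surface the divergences are volume and Einstein--Hilbert terms \cite{dbvv,gknw}, which do not affect $\C$. The bulk Lagrangian equals $V$ on shell, and $\mathcal K=3f'$. A Weyl rescaling of the induced metric changes the on-shell action by $-\frac1{4\pi G_N}\oint\sqrt h\,\mathcal K\,\delta\sigma$. Using \eqref{bg}, we find at the cutoff $z$
\begin{equation}
F=-c\int_z^\infty\frac{dz}{f^2}-c\,\frac{f'}{f^3}\,,\qquad DF=-3c\,\frac{f'}{f^3}\,.\label{fh}
\end{equation}
The perturbation displaces the cutoff surface by $\xi=-fw$, and so
\begin{align}
\sigma&=-\Phi-\xi f'/f=f'w+fv\,,\label{sig}\\
\delta\mathcal K&=3(f\Phi'-f'\Phi)+3f''\xi+f\hat\nabla^2\xi=(n^2-4)f^2w\,.\nonumber
\end{align}
Varying $\sqrt h\,\mathcal K$ once more gives
\begin{equation}
K(n)=3DF-\frac{c\,(n^2-4)}{f\,(f'+fv_n/w_n)}\,.\label{kh}
\end{equation}

This is the analytic extension required in \eqref{def}. Indeed, as $z\to0$ the last term becomes $c\ell^2(n^2-4)(v_n/w_n-v_2/w_2)$, up to a contact term. From \eqref{sys},
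\[
v_nw_{n'}-v_{n'}w_n=(n'^2-n^2)\int_z^\infty dz\,\frac{v_nv_{n'}}{U}\,.
\]
The choice $n'=2$ shows that the limit is finite. The choice $n'=\bar n$ shows that $v_n/w_n-v_2/w_2$ is a Herglotz function of $-n^2$. By stability it has no poles in $\mathrm{Re}\,n\geq1$, and its integral representation gives the form \eqref{kl}.

At $n=2$, the function $\chi=w_2$ solves $\chi''=U\chi$ with $\chi(\infty)=1$. Hence $\chi>0$ and $v_2=-\chi'>0$. The combination $q=f'-f\chi'/\chi$ obeys
\begin{equation}
(\chi q)'=f\chi\,,\qquad(f/\chi)'=q/\chi\,,\qquad(fq)'=f^2+q^2\,.\label{ric}
\end{equation}
Equations \eqref{fh} and \eqref{kh} give $\C=c/(fq)-c\int_z^\infty dz/f^2$. Using the last relation in \eqref{ric} and removing the cutoff,
\begin{equation}
\C=c\int_0^\infty\frac{dz}{q^2}\,.\label{chol}
\end{equation}

Now $q>f'$, and $f'^2-f^2$ increases from $\ell^{-2}$ by \eqref{bg}. Taking $f$ as the integration variable,
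\begin{equation}
0<\C<c\int_0^\infty\frac{df}{(f^2+\ell^{-2})^{3/2}}=F_{UV}\,.
\end{equation}
When $\phi_0$ approaches a critical point of $V$ with AdS radius $\ell_*$, the solution tends to that AdS space at each fixed $f>0$. The same bound then gives $\C\to c\ell_*^2$ by dominated convergence. So $\C$ has the right limits at the fixed points.

We turn to the derivative. The $n=1$ solution of \eqref{sys} is regular and $SO(4)$ invariant, so it is the tangent to the family of backgrounds. By \eqref{sig}, it changes the radius by $\delta\log a=w_1(0)/\ell$. It acts as $f\to(1+\Phi)f$ and $dz\to(1+2\Phi)\,dz$, with $\Phi=-fv_1$. Let $\epsilon=\delta\log(fq)$. This vanishes at the center, where $\Phi\to0$ and $q/f\to1$ for every background. The variation of the last relation in \eqref{ric} is
\[
fq\,\epsilon'=4\Phi f^2+(q^2-f^2)\,\epsilon\,.
\]
By \eqref{ric}, it can be written in the two forms
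\begin{equation}
\Big(\frac{\epsilon}{fq}\Big)'=\frac{4\Phi-2\epsilon}{q^2}\,,\qquad\Big(\frac{\chi^2q\,\epsilon}{f}\Big)'=4\Phi\chi^2\,.
\end{equation}
The right-hand side of the first is the variation of the integrand of \eqref{chol}. So $\delta\C=-c\,\epsilon/(fq)$, evaluated at $z=0$. Integrating the second, and using $q(0)=1/\ell$, we arrive at
\begin{equation}
D\C=-\frac{4\ell\,F_{UV}}{w_1(0)\,\chi(0)^2}\int_0^\infty dz\,f\,v_1\,\chi^2\,.\label{dch}
\end{equation}

It remains to show that $w_1(0)$ and $v_1$ are positive. Since $w_2(0)>0$, stability gives $w_n(0)>0$ for $1\leq n\leq2$. By continuity there is a $z_0>0$ such that $w_n(z)>0$ for all these $n$ and all $z\leq z_0$. Let $\vartheta_n(z)$ be the continuous argument of $w_n+iv_n$, which tends to $0^+$ at the center. For $n=2$ it lies in $(0,\frac\pi2)$. For $0<z\leq z_0$ it cannot reach $\frac\pi2$ as $n$ decreases to $1$, so $\vartheta_1(z)<\frac\pi2$ there.

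On the other hand, $\vartheta_1'=-U<0$ at any zero of $v_1$. If $v_1$ had zeros, $\vartheta_1$ would equal $\pi$ at the largest one and would exceed $\pi$ at all smaller $z$. This contradicts the previous bound. Hence $v_1>0$ everywhere, and \eqref{dch} gives $D\C<0$.

\section{Conclusions}\label{s6}

No theory-independent function of finitely many radial derivatives of the effective action on $S^3$ is a $C$-function. The improved $F$-function \eqref{def} adds one number, the slope of the Weyl kernel at its pure-gauge harmonic. It meets all three requirements for free scalar and Dirac fields, including the UV stationarity which the proposal of \cite{bcds} lacks. Without any change in its definition, it is monotonic in the large-$N$ vector models of section \ref{s5}, where polynomial subtractions are known to fail, and along stable holographic flows with a monotonic scalar.

We have not proved monotonicity for all unitary theories. In that generality we have only the leading behaviors \eqref{cpt} and \eqref{ir}. The results for vector models hold at order $N$. The holographic proof does not cover several scalars, profiles with turning points, or jumps between branches at first-order transitions.

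There may also be an entropic interpretation. Abate and Torroba \cite{at} proved that $r\partial_rS-S\leq F_{UV}$ for the entanglement entropy of a disk of radius $r\leq a$ in de Sitter space. At $r=a$ one has $-S=F-\frac13DF$ \cite{bcs}, and the IR tail in \eqref{lims} coincides with that of the renormalized entanglement entropy of a scalar in flat space \cite{lm}. This leads us to conjecture that $\C$ equals their function at $r=a$. If so, the bound $\C\leq F_{UV}$ would hold in every unitary theory.

\appendix
\section{The one-loop integrals}\label{apA}

On the unit sphere, a kernel $k(\theta)$ depending on the geodesic distance has the eigenvalue $\frac{4\pi}n\int_0^\pi d\theta\,k\sin\theta\sin n\theta$ on the $n$-th harmonic. Both loops reduce to
\[
I(n)=\int_0^\pi d\theta\,\omega(\theta)\,\frac{\sin n\theta}{\sin\theta}\,,
\]
with $\omega$ smooth, $\omega(0)=1$ and $\omega(\pi)=0$. For integer $n$,
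\begin{equation}
I(0)=0\,,\qquad I(\infty)=\frac\pi2\,,\qquad I(n+2)-I(n)=2\int_0^\pi d\theta\,\omega\cos(n+1)\theta\,.\label{rec}
\end{equation}
We write $\tau=\pi-\theta$ and use, for integer $p$,
\[
\int_0^\pi d\theta\,\cosh(2x\tau)\cos p\theta=\frac{2x\sinh2\pi x}{4x^2+p^2}\,.
\]

The scalar propagator is $\sinh(\delta\tau)/(4\pi\sinh\pi\delta\,\sin\theta)$. So $B_S(n)=\frac\pi{2n}I_S(n)$, with $\omega_S=\sinh^2\delta\tau/\sinh^2\pi\delta$. Summing \eqref{rec} from $n$ to infinity gives the known de Sitter bubble (see, e.g., \cite{dgk}),
\begin{equation}
I_S(n)=\frac\pi2-\frac{4u}\pi\sum_{j\geq0}\frac1{4\delta^2+(n+1+2j)^2}\,,
\end{equation}
which is analytic and bounded for $\mathrm{Re}\,n\geq1$. The recursion at $n=0$ gives $I_S(2)=u/\pi y$, and differentiation gives $I_S'(2)=uT_S/2\pi$. The values of $B_S(2)$ and $B_S'(2)$ used in the text follow.

The Dirac propagator is $(\alpha+\beta\,\gamma^\mu\partial_\mu\theta)$ times the spinor parallel transporter. The Dirac equation reads
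\[
\alpha'-\alpha\tan\tfrac\theta2+x\beta=0\,,\qquad\beta'+\beta\cot\tfrac\theta2+x\alpha=0\,.
\]
The solution which is regular at $\theta=\pi$ and has $\beta\simeq1/4\pi\theta^2$ is
\[
\alpha=\mathcal N\left[\frac{4x\cosh x\tau}{\sin\theta}-\frac{\sinh x\tau}{\cos^2(\theta/2)}\right],\qquad\beta=\mathcal N\left[\frac{4x\sinh x\tau}{\sin\theta}+\frac{\cosh x\tau}{\sin^2(\theta/2)}\right],
\]
with $\mathcal N=1/(16\pi\cosh\pi x)$. The loop $B_D(n)/2\pi^2$ is the eigenvalue of the traced product of two propagators, $2(\alpha^2-\beta^2)$. Substitution shows that
\[
2(\alpha^2-\beta^2)\sin\theta=\frac1{16\pi^2}\,(4x^2-\partial_\theta^2)\,\frac{\omega_D}{\sin\theta}\,,\qquad\omega_D=\frac{1+\cos\theta\cosh2x\tau}{2\cosh^2\pi x}\,.
\]
We cut off small $\theta$ and integrate by parts twice. The boundary term is independent of $n$. Removing its linear divergence, which is a volume term, and using \eqref{rec}, we get
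\begin{align}
B_D(n)&=\frac{\pi}{2n}(n^2+4x^2)\,I_D(n)+\pi x\tanh\pi x\,,\\
I_D(n)&=\frac\pi2-2x\tanh(\pi x)\Bigg[\frac1{4x^2+n^2}+\sum_{j\geq1}\frac2{4x^2+(n+2j)^2}\Bigg].\nonumber
\end{align}
In particular,
\[
I_D(1)=\frac{\pi}{2\cosh^2\pi x}+\frac{2x\tanh\pi x}{1+4x^2}\,,\qquad I_D(2)=\frac{(1+2x^2)\tanh\pi x}{2x(1+x^2)}\,.
\]
With these values both identities \eqref{ward} hold, so no contact term is missing. Finally, put $T_D=\sum_{j\geq1}2j/(j^2+x^2)^2$. Then $I_D'(2)=\frac x2\,[T_D-(1+x^2)^{-2}]\tanh\pi x$, and
\begin{equation}
B_D'(2)=\frac{\pi\tanh\pi x}{4x}\,\big[1-2x^2+2x^2(1+x^2)\,T_D\big]\,.\label{bdp}
\end{equation}

\section{Some results involving Hilbert transforms}\label{apB}

We first prove \eqref{lemma}. The transform can be written as
\[
\Hi\varrho(x)=\int_0^\infty\frac{ds}s\,[\varrho(x-s)-\varrho(x+s)]\,,
\]
which is positive for $x>0$ because $\varrho$ decreases with $|t|$. Differentiating and integrating by parts,
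\[
(\Hi\varrho)'(x)=\int_0^\infty\frac{ds}{s^2}\,[2\varrho(x)-\varrho(x+s)-\varrho(x-s)]\,.
\]
Being convex in $t^2$, $\log\varrho$ lies above its tangent, that is, $\varrho(t)\geq\varrho(x)\,e^{-\kappa^2(t^2-x^2)}$. Therefore
\[
\varrho(x+s)+\varrho(x-s)\geq2\varrho(x)\,e^{-\kappa^2s^2}\cosh(2\kappa^2xs)\geq2\varrho(x)\,e^{-\kappa^2s^2}(1+2\kappa^4x^2s^2)\,.
\]
The remaining integrals are Gaussian, and give $(\Hi\varrho)'\leq2\sqrt\pi\,\varrho\,(\kappa-\kappa^3x^2)$, as claimed.

We now evaluate the transforms used in the text. For an even function, $\Hi\varrho(x)=x\,\mathrm P\!\int dt\,\varrho(t)/(x^2-t^2)$. We move the contour to $\mathrm{Im}\,t\to\infty$, along lines midway between the double poles of $\varrho$. The half residues at $t=\pm x$ cancel, and we find
\[
\Hi\Big[\frac{\pi}{2\cosh^2\pi t}\Big](\delta)=\delta\Big(T_S+\frac1{y^2}\Big)\,,\qquad\Hi\Big[\frac{\pi t^2}{\sinh^2\pi t}\Big](x)=2x-2x^3T_D\,.
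\]
The term $2x$ comes from the displaced line, and all the others from the poles. For a polynomial $P$,
\[
\Hi[P\varrho](x)=P(x)\,\Hi\varrho(x)-\int dt\,\varrho(t)\,\frac{P(x)-P(t)}{x-t}\,.
\]
The even moments of the first weight are $1,\frac1{12},\frac7{240},\dots$, and those of the second are $\frac13,\frac1{15},\dots$. Taking $P=(t^2+\frac14)^2$ and $P=1+t^2$, respectively, we obtain $\int\varrho_S=\frac2{15}$, $\int\varrho_D=\frac25$ and
\begin{align}
\Hi\varrho_S(\delta)&=\delta\,\Big(y^2T_S-y+\frac23\Big)\,,\label{hs}\\
\Hi\varrho_D(x)&=\frac53x+2x^3-2x^3(1+x^2)\,T_D\,.\label{hd}
\end{align}

\end{document}
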